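\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\Sp}{\mathbf{S}}
\newcommand{\D}{\mathfrak{D}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[On generalized Killing spinors of round spheres]
{On generalized Killing spinors of round spheres and Lagrangian spheres of the nearly K\"ahler $\Sp^3\times\Sp^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study generalized Killing spinors on the round sphere $\Sp^n$, a problem of Moroianu and Semmelmann. First, we show that for $n\ge4$ every such spinor, even a locally defined one, is a Killing spinor or, when $n=7$, the canonical spinor of a $3$-Sasakian structure. Then we show that $\Sp^3$ carries generalized Killing spinors in infinitely many homotopy classes. These give embedded Lagrangian spheres in infinitely many homology classes of the homogeneous NK (nearly K\"ahler) $\Sp^3\times\Sp^3$.
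\end{abstract}

\maketitle

\section{Introduction}

A nonzero spinor field $\psi$ on a Riemannian spin manifold is a {\it generalized Killing spinor} if
\begin{equation}\label{gks}
\nabla_X\psi=\tfrac12AX\cdot\psi
\end{equation}
for a field $A$ of symmetric endomorphisms. It is a {\it Killing spinor} if $A$ is a constant multiple of the identity $I$. The restriction of a parallel spinor to a hypersurface satisfies \eqref{gks}, with $A$ the shape operator up to sign \cite{BGM}, and every real analytic solution arises in this way \cite{AMM}.

Moroianu and Semmelmann began the classification of these spinors on the unit sphere $\Sp^n$. They showed that only Killing spinors occur for $n=2,4,5$ \cite{MS1} and for $n=8$ \cite{MS2}, and they settled the case where $A$ has at most two eigenvalues \cite{MS2}. Non-Killing examples are known for $n=3$ and $n=7$, the latter being due to Agricola and Friedrich \cite{AF}. In \cite{MS3} the solutions on $\Sp^3$ were identified with the Lagrangian graphs in the homogeneous NK $\Sp^3\times\Sp^3$, and four families were described. To our knowledge two questions have stayed open: whether non-Killing solutions occur in any other dimension, and whether the known examples are the only ones on $\Sp^3$ and $\Sp^7$.

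This paper answers both questions. Our argument for $n\ge4$ resembles the method by which Hu and Yao \cite{HY} treat Hopf hypersurfaces of the NK $\Sp^3\times\Sp^3$. They extract from the Codazzi equation an algebraic identity between the shape operator and the skew tensor $G=\tilde\nabla J$. They evaluate it on principal vectors, and exclude patterns of principal curvatures because $G$ has prescribed nonzero length on suitable pairs. A spinor supplies a cross product that plays a part like that of $G$ in the proof of our first result.

\begin{theorem}\label{thm1}
Let $n\ge4$, and let $\psi$ be a generalized Killing spinor of unit length on a connected open subset of $\Sp^n$. Then one of the following holds:
\begin{enumerate}
\item $A=\pm I$, so that $\psi$ is a Killing spinor.
\item $n=7$, the eigenvalues of $A$ are $\pm(1,1,1,-3,-3,-3,-3)$, and $\psi=-\xi\cdot\kappa_1$. Here $\kappa_1,\kappa_2,\kappa_3$ are orthonormal Killing spinors of $\Sp^7$ with the same Killing constant, and $\xi$ is the vector field defined by $\xi\cdot\kappa_2=\kappa_3$.
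\end{enumerate}
\end{theorem}

In dimension three the algebraic identity imposes only one relation on the eigenvalues, and rigidity fails. We regard $\Sp^3$ as the group of unit quaternions. The four families of \cite{MS3} correspond to the graphs of
\begin{equation}\label{known}
q\mapsto a,\qquad q\mapsto aq,\qquad q\mapsto aq^{-1}bq,\qquad q\mapsto aqb,
\end{equation}
where $a,b\in\Sp^3$ and $b$ is imaginary. These maps have degree $0$ or $1$. Our second result is the following.

\begin{theorem}\label{thm2}
For every sufficiently large integer $N$ there is a smooth map $f_N:\Sp^3\to\Sp^3$ of degree $N(2-N)$ whose graph is a Lagrangian submanifold of the homogeneous NK $\Sp^3\times\Sp^3$. Consequently, the round $\Sp^3$ carries generalized Killing spinors in infinitely many homotopy classes of unit spinor fields.
\end{theorem}

\begin{remark}
The spinors in Theorem \ref{thm1}(2) are the canonical spinors of \cite{AF}, which do satisfy \eqref{gks}. Together with the case $n=2$ of \cite{MS1}, Theorem \ref{thm1} therefore completes the classification on $\Sp^n$ for all $n\neq3$.
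\end{remark}

\begin{remark}
It was shown in \cite{MS3} that the space of Lagrangian submanifolds of the NK $\Sp^3\times\Sp^3$ has at least three components. The graph of $f_N$ has homology class $(1,N(2-N))$, so there are infinitely many components, already among embedded spheres. Since the isometry group has finitely many components, there are also infinitely many congruence classes. We do not classify all solutions on $\Sp^3$, and our proof gives no explicit bound for $N$.
\end{remark}

\begin{remark}
Theorem \ref{thm2} needs analysis beyond the method of Theorem \ref{thm1}. We reduce the equation along the Hopf fibration and join two explicit maps across the Clifford torus. The transition model was suggested by the holomorphic representation of flat surfaces in hyperbolic space \cite{GMM}. Its linearization is a Jacobi operator of Scherk type, which we treat through the Gauss map as in \cite{MR}. The use of reflections to remove the kernel is familiar from desingularization constructions such as \cite{K}.
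\end{remark}

\section{Preliminaries}

\subsection{The Codazzi equation of a generalized Killing spinor}

We use real spinors, with skew-symmetric Clifford multiplication and $X\cdot X\cdot\psi=-|X|^2\psi$. A complex solution of \eqref{gks} splits into real ones with the same $A$. Changing the sign of Clifford multiplication replaces $A$ by $-A$.

Let $\psi$ solve \eqref{gks} on a connected open subset of $\Sp^n$. Its length is constant, and we take $|\psi|=1$. Put
$$
\Phi(X,Y,Z)=\langle X\times Y,Z\rangle:=\langle X\cdot Y\cdot\psi,Z\cdot\psi\rangle,\qquad
C(X,Y):=(\nabla_XA)Y-(\nabla_YA)X.
$$
Since $\Phi(X,X,Z)=\Phi(X,Y,X)=0$, the tensor $\Phi$ is a $3$-form. The next lemma is our counterpart of Lemma 2.1 of \cite{HY}. The curvature identity behind it is also used in \cite{MS1,MS2}.

\begin{lemma}\label{codazzi}
Let $X,Y,Z$ be eigenvectors of $A$ with eigenvalues $\lambda,\mu,\nu$.
\begin{enumerate}
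\item[(a)] $C(X,Y)=(\lambda\mu-1)\,X\times Y$.
\item[(b)] If $\Phi(X,Y,Z)\ne0$, then
\begin{equation}\label{triple}
\lambda\mu+\mu\nu+\nu\lambda=3.
\end{equation}
\item[(c)] If $X,Y$ are orthonormal and $\lambda\mu\ne1$, then $X\cdot Y\cdot\psi=(X\times Y)\cdot\psi$. Moreover, $X\times Y$ is a unit eigenvector orthogonal to $X$ and $Y$, whose eigenvalue $\nu$ is determined by \eqref{triple}.
\end{enumerate}
\end{lemma}

\begin{proof}
The spinor curvature of $\Sp^n$ is $\frac14(Y\cdot X-X\cdot Y)$. Differentiating \eqref{gks} therefore gives
\begin{equation}\label{curv}
C(X,Y)\cdot\psi=(\lambda\mu-1)(X\cdot Y+\langle X,Y\rangle)\cdot\psi .
\end{equation}
Taking inner products with the spinors $W\cdot\psi$ yields (a). The cyclic sum of $\langle C(X,Y),Z\rangle$ vanishes because each $\nabla_XA$ is symmetric, and this gives (b).

In (c), the first identity and $|X\times Y|=1$ follow from \eqref{curv}. By (b), the eigenvalue $\nu$ of any nonzero eigencomponent of $X\times Y$ satisfies $\nu(\lambda+\mu)=3-\lambda\mu$. This forces $\lambda+\mu\neq0$, so $\nu$ is unique.
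\end{proof}

Write each real number as $\lambda=\sqrt3\cot\vartheta(\lambda)$ with $\vartheta(\lambda)\in(0,\pi)$. Then \eqref{triple} is equivalent to
\begin{equation}\label{angles}
\vartheta(\lambda)+\vartheta(\mu)+\vartheta(\nu)\equiv0\pmod\pi .
\end{equation}

\subsection{Spinors on $\Sp^3$ and the NK $\Sp^3\times\Sp^3$}

Identify the tangent spaces of $\Sp^3$ with $\Im\mathbb H$ by left translation. For $f:\Sp^3\to\Sp^3$, the form $M=f^{-1}df$ is then a field of endomorphisms. The spinor bundle is $\Sp^3\times\mathbb H$, with Clifford multiplication given by left multiplication and $\nabla_X\psi=d\psi(X)+\frac12X\psi$.

\begin{lemma}[cf. \cite{MS3}]\label{dict}
The following are equivalent: $M$ is symmetric; $\psi=f^{-1}$ is a generalized Killing spinor; the graph of $f$ is Lagrangian in the NK $\Sp^3\times\Sp^3$.
\end{lemma}

\begin{proof}
We have $\nabla_X\psi=\frac12(X-2MX)\cdot\psi$. By the formulas for $J$ and $g$ in \cite[Section 2.1]{HY}, the fundamental form of the NK structure is
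$$
g(J(X,Y),(X',Y'))=\tfrac2{\sqrt3}\big(\langle Y,X'\rangle-\langle X,Y'\rangle\big).
$$
The tangent vectors of the graph are the pairs $(X,MX)$, and the assertion follows.
\end{proof}

Write $q=z_1+jz_2$ with $z=(z_1,z_2)\in\mathbb C^2$. Then $q^{-1}dq=i\varepsilon_0+je$, where
$$
\varepsilon_0=\Im(\bar z_1dz_1+\bar z_2dz_2),\qquad e=\varepsilon_1+i\varepsilon_2=z_1dz_2-z_2dz_1 .
$$
Let $E_0,E_1,E_2$ be the dual frame. The field $E_0$ generates the Hopf action $z\mapsto e^{i\tau}z$. For $f=(f_1,f_2)$ put
$$
m_0=f^*\varepsilon_0,\quad m=m_1+im_2=f^*e,\quad f^\perp=(-\bar f_2,\bar f_1),\quad w=|f_1|^2-|f_2|^2 .
$$
Then $df=im_0f+mf^\perp$, and $M$ has the matrix $(m_a(E_b))$.

\subsection{Reduction along the Hopf fibration}

Fix an integer $N\ge3$, and consider maps satisfying
\begin{equation}\label{equiv}
f(e^{i\tau}z)=\big(e^{iN\tau}f_1(z),\,e^{i(2-N)\tau}f_2(z)\big).
\end{equation}
For these maps $m(E_0)=-2i(N-1)f_1f_2$. Let $\Sigma_N$ be the base of the Hopf fibration with the rescaled metric $N^2(\varepsilon_1^2+\varepsilon_2^2)$, a sphere of radius $N/2$. Put $\hat e=Ne$, $\hat Z=(E_1-iE_2)/N$ and $c=1-1/N$. A superscript $H$ denotes restriction to $\{E_0\}^\perp$. The $1$-form and the function
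\begin{equation}\label{reduced}
\theta(f)=m_0^H-2c\,\Im\big(f_1f_2\,\overline{\hat e}\,\big),\qquad \sigma(f)=\Im m(\hat Z)
\end{equation}
descend to $\Sigma_N$. We have
$$
\theta(E_j)=m_0(E_j)-m_j(E_0)\quad(j=1,2),\qquad N\sigma=m_2(E_1)-m_1(E_2).
$$
Hence {\it $M$ is symmetric if and only if $\theta(f)=0$ and $\sigma(f)=0$.}

A variation of $f$ preserving \eqref{equiv} has the form $iuf+vf^\perp$. Here $u$ is a real function on $\Sigma_N$, and $v$ is complex with $v(e^{i\tau}z)=e^{2i\tau}v(z)$.

\begin{lemma}\label{lin}
The linearization $L=(L_1,L_2)$ of $(\theta,\sigma)$ at $f$ is
\begin{equation}\label{L}
\begin{aligned}
L_1(u,v)&=du-4cu\,\Re\big(f_1f_2\,\overline{\hat e}\,\big)+2\Im(\bar v\,p),\qquad p:=m^H+cw\,\hat e,\\
L_2(u,v)&=\Im(\hat Zv)+2u\,\Re m(\hat Z)-2\Re\big(v\,m_0(\hat Z)\big).
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Varying the identity $df=im_0f+mf^\perp$ gives
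$$
\delta m_0=du+2\Im(\bar vm),\qquad \delta m=dv+2i(um-vm_0).
$$
Also $\delta(f_1f_2)=2iuf_1f_2+wv$. Substituting in \eqref{reduced} proves \eqref{L}.
\end{proof}

By {\it adapted charts} we mean local sections of the Hopf fibration over balls of $\Sigma_N$, with coordinates $(x,y)$, in which $\hat e\to dx+i\,dy$ and $N\varepsilon_0\to0$ smoothly on bounded sets as $N\to\infty$. They exist about every point, with uniform bounds: lift the radial geodesics horizontally and use normal coordinates. In such a chart, with $\bar f\cdot df=\bar f_1df_1+\bar f_2df_2$,
\begin{equation}\label{chart}
\begin{aligned}
m_0^H&=\Im(\bar f\cdot df)-\big(N|f_1|^2+(2-N)|f_2|^2\big)\varepsilon_0,\\
m^H&=f_1df_2-f_2df_1+2i(N-1)f_1f_2\,\varepsilon_0 .
\end{aligned}
\end{equation}
We record two consequences.

(1) The quantities $\theta$, $\sigma$ {\it and also} $d\theta$ are polynomials in $f,\bar f$ and their first derivatives. Their coefficients are bounded, with all derivatives, independently of $N$.

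(2) As $N\to\infty$, the operators \eqref{reduced} and \eqref{L} converge to their {\it flat versions} for maps $\mathbb R^2\to\Sp^3$. These are obtained by putting $c=1$, $\varepsilon_0=0$, $\hat e=dx+i\,dy$ and $\hat Z=\partial_x-i\partial_y$.

\section{The proof of Theorem \ref{thm1}}

We first work at a single point. If $\lambda\mu=1$ for every orthogonal pair of eigenvectors, then $A=\pm I$. Suppose this is not the case. By Lemma \ref{codazzi}(c) there are orthonormal eigenvectors $X_1,X_2,X_3$ with
$$
X_1\cdot X_2\cdot\psi=X_3\cdot\psi .
$$
Their eigenvalues $\lambda_1,\lambda_2,\lambda_3$ satisfy \eqref{triple} and differ from $\pm(1,1,1)$. Put $\D={\rm Span}\{X_1,X_2,X_3\}$. Its orthogonal complement $\D^\perp$ is $A$-invariant, and it is nonzero because $n\ge4$.

The symmetric involution $-X_1\cdot X_2\cdot X_3$ fixes $\psi$, commutes with $\D$ and anticommutes with $\D^\perp$. It follows that the relation above holds for all cyclic permutations of the indices, and that
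\begin{equation}\label{parity}
\D\times\D^\perp\subset\D^\perp,\qquad \D^\perp\times\D^\perp\subset\D .
\end{equation}
We may thus permute $X_1,X_2,X_3$ freely, changing one sign if necessary.

\begin{lemma}\label{pasch}
Let $U\in\D^\perp$ be a unit eigenvector with eigenvalue $\mu$. If $\mu\lambda_1\neq1$ and $\mu\lambda_2\ne1$, then $\mu=\lambda_3$ or $\mu\lambda_3=-3$.
\end{lemma}

\begin{proof}
For $a=1,2$, the vector $Z_a=X_a\times U\in\D^\perp$ is a unit eigenvector, with eigenvalue $\nu_a$ say, and $Z_a\cdot\psi=X_a\cdot U\cdot\psi$. As $Z_1$ is orthogonal to $X_2$ and $U$,
$$
Z_1\cdot Z_2\cdot\psi=X_2\cdot U\cdot Z_1\cdot\psi=X_2\cdot U\cdot X_1\cdot U\cdot\psi=X_2\cdot X_1\cdot\psi=-X_3\cdot\psi .
$$
Hence $\Phi(Z_1,Z_2,X_3)\ne0$. So \eqref{angles} holds for the four triples
$$
(\lambda_1,\lambda_2,\lambda_3),\quad(\lambda_1,\mu,\nu_1),\quad(\lambda_2,\mu,\nu_2),\quad(\nu_1,\nu_2,\lambda_3).
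$$
Adding the first and last relations and subtracting the other two, we get $2\vartheta(\lambda_3)\equiv2\vartheta(\mu)\pmod\pi$. This is the assertion.
\end{proof}

\begin{lemma}\label{eigen}
Up to the sign of $A$ and a permutation, $(\lambda_1,\lambda_2,\lambda_3)=(-3,-3,1)$, and every eigenvalue $\mu$ of $A$ on $\D^\perp$ is $1$ or $-3$.
\end{lemma}

\begin{proof}
Let $U\in\D^\perp$ be a unit eigenvector with eigenvalue $\mu$, and let $k(\mu)$ be the number of indices $a$ with $\mu\lambda_a\ne1$. If $k(\mu)=0$, the $\lambda_a$ are equal, and \eqref{triple} makes them $\pm(1,1,1)$. This is excluded, so three cases remain.

\smallskip
{\bf (i) $k(\mu)=3$.}
By Lemma \ref{pasch} and \eqref{triple}, $\mu\ne0$ and each $\lambda_a$ is $\mu$ or $-3/\mu$. The $\lambda_a$ are not all equal. If two of them equal $-3/\mu$, then \eqref{triple} gives $\mu^2=1$. The third then has $\mu\lambda_a=1$, a contradiction. So two of them equal $\mu$, and \eqref{triple} gives $\mu^2=9$. Up to sign, the triple is $(-3,-3,1)$ and $\mu=-3$.

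\smallskip
{\bf (ii) $k(\mu)=2$.}
We may assume $\mu\lambda_3=1$. Lemma \ref{pasch} gives $\mu=\lambda_3=\pm1$, and we choose the sign $+$. Then $(\lambda_1+1)(\lambda_2+1)=4$ with $\lambda_1,\lambda_2\ne1$. This implies $\lambda_2^2\ne1$ and $\lambda_1\lambda_2\ne1$. By \eqref{triple}, the vector $X_1\times U\in\D^\perp$ has eigenvalue $\lambda_2$, and we have just seen that $k(\lambda_2)=3$. By (i) the triple is $(-3,-3,1)$, while $\mu=1$.

\smallskip
{\bf (iii) $k(\mu)=1$.}
We may assume $\lambda_2=\lambda_3=t=1/\mu$. Then $\lambda_1=(3-t^2)/(2t)$ and $t^2\ne1$. By \eqref{triple}, the eigenvalue $\nu$ of $X_1\times U$ satisfies
$$
\nu t\,(5-t^2)=7t^2-3 .
$$
Since $t^2\neq1$, we get $\nu t\ne1$, so $k(\nu)\ge2$. Now (i) and (ii) give $t=\pm3$ and $|\nu|\in\{1,3\}$. But for $t=\pm3$ the last equation gives $|\nu|=5$. So this case does not occur.
\end{proof}

Normalize $A$ as in Lemma \ref{eigen}, and write $\D^\perp=F_1\oplus F_{-3}$ for the eigenspace decomposition. By Lemma \ref{codazzi}(c), the map $U\mapsto X_1\times U$ sends each of $F_1,F_{-3}$ isometrically into the other. So they have the same positive dimension.

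Take a unit vector $U\in F_{-3}$. Then $X_3\times U$ is a unit vector of $F_{-3}$ orthogonal to $U$, whence $\dim\D^\perp\ge4$. On the other hand, $U\cdot Y\cdot\psi=(U\times Y)\cdot\psi$ for all $Y\in\D^\perp$ orthogonal to $U$. By \eqref{parity}, the map $Y\mapsto U\times Y$ embeds the space of such $Y$ into $\D$, whence $\dim\D^\perp\le4$. Therefore $n=7$, and the eigenvalues are $(1,1,1,-3,-3,-3,-3)$.

Only finitely many spectra are thus possible at any point, and by continuity the spectrum is constant. It remains to identify $\psi$ when $n=7$ and $A$ has the eigendistributions $V=\ker(A-I)$ and $H=\ker(A+3I)$.

The spinor bundle now has rank $8$, so $X\cdot Y\cdot\psi=(X\times Y)\cdot\psi-\langle X,Y\rangle\psi$ for all $X,Y$. By \eqref{triple}, $V\times V\subset V$ and $V\times H\subset H$. Each $\nabla_XA$ interchanges $V$ and $H$, and
$$
\langle(\nabla_XA)\xi,Y\rangle=4\langle\nabla_X\xi,Y\rangle
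$$
for sections $\xi$ of $V$ and $Y$ of $H$. Apply Lemma \ref{codazzi}(a) to $C(X,\xi)$ with $X\in H$. Its $V$-component shows that $V$ is totally geodesic. Its $H$-component shows that the $H$-part of $\nabla_X\xi$ is $\xi\times X$. Consequently
$$
\nabla_X(\xi\cdot\psi)-\tfrac12X\cdot\xi\cdot\psi=
\begin{cases}(\nabla_X\xi+\xi\times X)\cdot\psi,& X\in V,\\ (\nabla_X\xi-\xi\times X)\cdot\psi,& X\in H,\end{cases}
$$
and both expressions lie in $V\cdot\psi$.

So $V\cdot\psi$ is parallel for the connection $\nabla_X-\frac12X\cdot{}$, which is trivialized on $\Sp^7$ by Killing spinors. Hence $V\cdot\psi$ is spanned by orthonormal Killing spinors $\kappa_a=\xi_a\cdot\psi$, where $\xi_1,\xi_2,\xi_3$ is an orthonormal frame of $V$. We can arrange that $\xi_1\times\xi_2=\xi_3$. Then $\xi_1\cdot\kappa_2=\kappa_3$ and $\psi=-\xi_1\cdot\kappa_1$. This proves Theorem \ref{thm1}.\qed

\section{Model solutions and approximate solutions on $\Sp^3$}

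We begin with two solutions of the flat equations. Each has the form $f=g/|g|$ with $g:\mathbb R^2\to\mathbb C^2\setminus\{0\}$, and satisfies
\begin{equation}\label{model}
\bar g\cdot dg=-2\,\overline{g_1g_2}\,(dx+i\,dy),\qquad p=p_1dx+ip_2dy,
\end{equation}
with positive constants $p_1,p_2$. The imaginary part of the first identity says that $\theta=0$, and the second identity gives $\sigma=0$.

\begin{example}[Caps]\label{cap}
For $0\le t\le\pi/4$ let
$$
g=e^{-x\sin t}\big(\cos\tfrac t2\,e^{-iy\tan t},\ \sin\tfrac t2\,e^{iy\tan t}\big).
$$
Then
$$
w=\cos t,\quad f_1f_2=\tfrac12\sin t,\quad m_0=-\sin t\,dy,\quad m=i\sin t\tan t\,dy .
$$
So \eqref{model} holds with $p_1=\cos t$ and $p_2=1/\cos t$.
\end{example}

\begin{example}[The wall]\label{wall}
Put $\zeta=x/\sqrt2+iy$ and
$$
g=\big(\cos\tfrac\pi8\,\cosh\zeta,\ -\sin\tfrac\pi8\,\sinh\bar\zeta\big).
$$
Then $2|g|^2=F:=\cosh(\sqrt2x)+\frac1{\sqrt2}\cos2y>0$, and
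$$
dg_1=-(\sqrt2+1)\,\bar g_2\,d\zeta,\qquad dg_2=-(\sqrt2-1)\,\bar g_1\,d\bar\zeta .
$$
These give the first identity of \eqref{model}. They also give
$$
m=(\sqrt2+1)|f_2|^2d\zeta-(\sqrt2-1)|f_1|^2d\bar\zeta=\tfrac1{\sqrt2}dx+i\sqrt2\,dy-w(dx+i\,dy).
$$
So \eqref{model} holds with $p_1=1/\sqrt2$ and $p_2=\sqrt2$.
\end{example}

\begin{lemma}\label{kernel}
Let $(u,v)$ be a bounded $C^1$ solution of the flat system $L(u,v)=0$ at one of these models. For a cap, assume that $u$ vanishes at some point. For the wall, assume that $u$ is odd in $x$, odd in $y$ and $\pi$-periodic in $y$. Then $(u,v)=0$.
\end{lemma}

\begin{proof}
Put $W=\log|g|^2$ and $v=v_1+iv_2$. By \eqref{model},
$$
dW=-4\Re\big(f_1f_2(dx-i\,dy)\big),\qquad m_0=\tfrac12(W_xdy-W_ydx).
$$
The equations \eqref{L} thus become
\begin{gather}
2p_1v_2=u_x+W_xu,\qquad 2p_2v_1=-(u_y+W_yu),\label{v}\\
(\partial_x-W_x)v_2-(\partial_y-W_y)v_1+2(p_1+p_2-2w)u=0.\notag
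\end{gather}
In particular $u\in C^2$, and eliminating $v$ gives
\begin{equation}\label{scalar}
\frac{u_{xx}}{p_1}+\frac{u_{yy}}{p_2}+\Big[\frac{W_{xx}-W_x^2}{p_1}+\frac{W_{yy}-W_y^2}{p_2}+4(p_1+p_2-2w)\Big]u=0 .
\end{equation}

For a cap, $W=-2x\sin t$ and the bracket vanishes. By Liouville's theorem $u$ is constant, hence zero.

For the wall, let $\Delta$ and $\nabla$ refer to the metric $|d\zeta|^2$. Write $F=F'+F''$, with $F'=\cosh(\sqrt2x)$ and $F''=\frac1{\sqrt2}\cos2y$. Then
$$
\Delta F=4(F'-F''),\qquad |\nabla F|^2=4(F'-F'')F-2,\qquad \sqrt2\,w=\frac{F'+2F''}{F} .
$$
Multiplied by $\sqrt2$, equation \eqref{scalar} reads
$$
0=\Delta u+\Big[\frac{\Delta F}F-\frac{2|\nabla F|^2}{F^2}+12-8\sqrt2\,w\Big]u=\Delta u+\frac4{F^2}\,u .
$$
The function $\Gamma=\tan\frac\pi8\tanh\zeta$ maps $\mathbb C/\pi i\mathbb Z$ biholomorphically onto the Riemann sphere minus two points. It pulls the unit round metric back to $2F^{-2}|d\zeta|^2$. So $u$ is a bounded solution of $\Delta_{\Sp^2}u+2u=0$ on the twice punctured sphere.

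The punctures are removable, and $u$ is therefore the restriction of a linear function on $\mathbb R^3$. It is odd under the two reflections $\Gamma\mapsto\bar\Gamma$ and $\Gamma\mapsto-\bar\Gamma$, whose mirrors are distinct. Hence $u=0$.

In both cases \eqref{v} now gives $v=0$.
\end{proof}

Put $\rho=e^{2\pi i/N}$. We call $f:\Sp^3\to\Sp^3$ {\it admissible} if it satisfies \eqref{equiv} and
\begin{equation}\label{sym}
f(z_1,\rho z_2)=(f_1,\rho f_2)(z),\quad f(\bar z)=\overline{f(z)},\quad f(\bar z_2,\bar z_1)=(\bar f_1,-\bar f_2)(z).
\end{equation}
In each relation, the transformations of the source and of the target act on the coframe $(\varepsilon_0,e)$ in the same way. They send it to $(\varepsilon_0,\rho e)$, $(-\varepsilon_0,\bar e)$ and $(-\varepsilon_0,-\bar e)$, respectively.

On $\Sigma_N$ they induce a rotation of order $N$, a reflection in a meridian and the reflection in the equator. We call a function or a form on $\Sigma_N$ {\it odd} if it is invariant under the rotation and changes sign under the two reflections. For admissible $f$, both $\theta(f)$ and $\sigma(f)$ are odd.

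Write $z=(\cos r\,e^{i\alpha_1},\sin r\,e^{i\alpha_2})$ with $0\le r\le\pi/2$, and put
$$
x=N(r-\pi/4),\qquad \eta=\tfrac12(\alpha_2-\alpha_1).
$$
Up to the symmetries, every point of $\Sigma_N$ lies in $\Omega_N=\{r\le\pi/4,\ |\eta|\le\pi/(2N)\}$. With $r'=\pi/2-r$, define
$$
\begin{aligned}
f^+&=\big(\cos\tfrac r2\,e^{iN\alpha_1},\ \sin\tfrac r2\,e^{i((1-N)\alpha_1+\alpha_2)}\big),\\
f^-&=\big(\cos\tfrac{r'}2\,e^{iN\alpha_2},\ -\sin\tfrac{r'}2\,e^{i((1-N)\alpha_2+\alpha_1)}\big).
\end{aligned}
$$
These maps are smooth on $\{z_1\ne0\}$ and $\{z_2\neq0\}$, respectively. Fix a smooth function $0\le\chi\le1$ with $\chi=1$ on $[0,\pi/3]$ and $\chi=0$ on $[5\pi/12,\pi/2]$. Our approximate solution is
\begin{equation}\label{approx}
\tilde f=\tilde g/|\tilde g|,\qquad \tilde g=\chi(r)\,e^{-x/\sqrt2}f^++\chi(r')\,e^{x/\sqrt2}f^- .
\end{equation}

\begin{lemma}\label{limits}
For large $N$, the map $\tilde f$ is smooth and admissible, and its derivatives of every order in adapted charts are bounded independently of $N$. Given points of $\Omega_N$ with $N\to\infty$, one of the following holds along a subsequence.
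\begin{enumerate}
\item[(a)] The points stay at bounded distance from the equator, and in the coordinates $(x,N\eta)$ the maps $\tilde f$ converge smoothly on compact sets to the wall.
\item[(b)] In adapted charts centered at the points, the quantities $w$, $f_1f_2$, $m_0^H$, $m^H$ of $\tilde f$ converge smoothly on compact sets to those of a cap.
\end{enumerate}
In particular, $\theta(\tilde f)$ and $\sigma(\tilde f)$ tend to zero in $C^2(\Sigma_N)$.
\end{lemma}

\begin{proof}
Both $f^\pm$ satisfy \eqref{equiv} and the first two relations in \eqref{sym}, and the third symmetry interchanges them. So $\tilde f$ is admissible wherever it is defined, and we may restrict attention to $r\le\pi/4$. Since
$$
f^+=\Big(\cos\tfrac r2\,\big(z_1/|z_1|\big)^N,\ \frac{z_2\,(z_1/|z_1|)^{1-N}}{2\cos\frac r2}\Big),\qquad 2\cos^2\tfrac r2=1+|z_1|,
$$
the derivatives of $f^+$ in adapted charts are uniformly bounded on the support of $\chi(r)$. The same holds for $f^-$ on the support of $\chi(r')$.

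Along the section $\alpha_1=-\eta$, $\alpha_2=\eta$ we have $\varepsilon_0=-\cos2r\,d\eta$ and $e=dr+i\sin2r\,d\eta$. So $x$ and $y=N\eta$ form an adapted chart near the equator. In it,
$$
f^+=\big(\cos\tfrac r2\,e^{-iy},\ \sin\tfrac r2\,e^{iy}\big),\qquad f^-=\big(\cos\tfrac{r'}2\,e^{iy},\ -\sin\tfrac{r'}2\,e^{-iy}\big).
$$
Hence $\tilde g\to2g$ uniformly with all derivatives for bounded $x$, where $g$ is as in Example \ref{wall}. This gives (a), and a positive lower bound for $|\tilde g|$ on $|x|\le1$.

For $x\le-1$, the map $\tilde f$ is the normalization of $f^++\chi(r')e^{\sqrt2x}f^-$. This vector has length at least $1-e^{-\sqrt2}$, and it equals $f^+$ near $r=0$. The smoothness and the uniform bounds follow.

Suppose now that $x\to-\infty$ and $r\to t$ at the given points. Then $\tilde f-f^+\to0$ smoothly on compact sets. Put $\omega=\sin r\cos r\,d(\alpha_2-\alpha_1)$, so that $e=e^{i(\alpha_1+\alpha_2)}(dr+i\omega)$. For $f^+$ we compute
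$$
\begin{gathered}
w=\cos r,\qquad f_1f_2=\tfrac12\sin r\,e^{i(\alpha_1+\alpha_2)},\qquad m_0^H=\big(-N\sin r+O(1)\big)\,\omega,\\
m^H=e^{i(\alpha_1+\alpha_2)}\Big(\tfrac12dr+i\big(N\sin r\tan r+O(1)\big)\,\omega\Big).
\end{gathered}
$$
If $t>0$, choose the charts with $\alpha_1+\alpha_2=0$ at the center. Then $N\,dr\to dx$ and $N\omega\to dy$, and we obtain the values in Example \ref{cap}. If $t=0$, then $w\to1$ and the other three quantities tend to zero in any adapted chart, again as in Example \ref{cap}. The uniform bounds upgrade this to smooth convergence, which proves (b).

The last assertion follows because every limit solves the flat equations.
\end{proof}

\section{The proof of Theorem \ref{thm2}}

The proof has two steps. We invert the linearization at $\tilde f$, uniformly in $N$, and then correct $\tilde f$ to an exact solution.

\subsection{The linearized equation}

Fix $\gamma\in(0,1)$. H\"older norms are taken on $\Sigma_N$, using adapted charts on unit balls. Let $\mathcal X$ be the space of pairs $(u,v)$ of class $C^{1,\gamma}$, as in Lemma \ref{lin}, such that $u$ is odd and
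$$
v(z_1,\rho z_2)=\rho\,v(z),\qquad v(\bar z)=\over\!\!\phantom{.}\,\overline{v(z)},\qquad v(\bar z_2,\bar z_1)=-\overline{v(z)} .
$$
These conditions ensure that
$$
f_{u,v}=\frac{(1+iu)\tilde f+v\tilde f^\perp}{\sqrt{1+u^2+|v|^2}}
$$
is admissible. Let $\mathcal Y$ be the Banach space of pairs $(\beta,h)$, consisting of an odd $1$-form and an odd function, for which
$$
\|(\beta,h)\|_{\mathcal Y}=\|\beta\|_{C^{0,\gamma}}+\|d\beta\|_{C^{0,\gamma}}+\|h\|_{C^{0,\gamma}}<\infty .
$$
Here $d\beta$ is taken in the sense of distributions. By consequence (1) of \eqref{chart} and Lemma \ref{limits}, the map
$$
\mathcal F:\mathcal X\to\mathcal Y,\qquad \mathcal F(u,v)=\big(\theta(f_{u,v}),\sigma(f_{u,v})\big),
$$
is smooth. Its second derivative is bounded on the unit ball independently of $N$, and $\|\mathcal F(0)\|_{\mathcal Y}\to0$. Its derivative at $0$ is the operator $L$ of \eqref{L} at $\tilde f$.

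\begin{proposition}\label{inverse}
For large $N$, the operator $L:\mathcal X\to\mathcal Y$ is invertible, and $\|L^{-1}\|\le C_0$ with $C_0$ independent of $N$.
\end{proposition}

\begin{proof}
{\bf Step 1. A Schauder estimate.}
By Lemma \ref{limits}, at each point and in a suitable orthonormal frame, $p$ is uniformly close to $p_1dx+ip_2dy$ with $1/\sqrt2\le p_1,p_2\le\sqrt2$. Let $L(u,v)=(\beta,h)$. The first equation expresses $du$ through $\beta$, $u$ and $v$.

The equations $dL_1(u,v)=d\beta$ and $L_2(u,v)=h$ contain no second derivatives, and we regard them as a first order system for $v$. For $p=p_1dx+ip_2dy$, its symbol at the covector $(k_1,k_2)$ is
\begin{equation}\label{symbol}
(v_1,v_2)\mapsto\big(2p_2k_1v_1+2p_1k_2v_2,\ k_1v_2-k_2v_1\big).
\end{equation}
The determinant is $2(p_2k_1^2+p_1k_2^2)$, so the system is uniformly elliptic for large $N$. Interior Schauder estimates and interpolation give, with $C$ independent of $N$,
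\begin{equation}\label{schauder}
\|(u,v)\|_{\mathcal X}\le C\big(\|L(u,v)\|_{\mathcal Y}+\|(u,v)\|_{C^0}\big).
\end{equation}

\smallskip
{\bf Step 2. The uniform bound.}
We claim that $\|(u,v)\|_{\mathcal X}\le C_0\|L(u,v)\|_{\mathcal Y}$ for large $N$. Otherwise there are $N\to\infty$ and pairs $(u_N,v_N)$ of norm one with $L(u_N,v_N)\to0$. By \eqref{schauder}, $u_N^2+|v_N|^2$ stays bounded away from zero at suitable points, which we may take in $\Omega_N$.

Apply Lemma \ref{limits} at these points. A subsequence converges in $C^1_{\rm loc}$ to a bounded nonzero solution $(u,v)$ of the flat linearized system at the wall or at a cap. At the wall, the symmetries make $u$ odd in $x$, odd in $y$ and $\pi$-periodic in $y$. At a cap, $u$ has a zero, because $u_N$ vanishes on the meridian $\eta=0$, which lies within distance $\pi/2$ of every point of $\Omega_N$. Both cases contradict Lemma \ref{kernel}.

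\smallskip
{\bf Step 3. Surjectivity.}
Let $(\beta,h)\in\mathcal Y$ be smooth. The bundle map $v\mapsto2\Im(\bar vp)$ is invertible, so $L_1(u,v)=\beta$ determines $v$ in terms of $u$ and $\beta$. Inserting this into $L_2(u,v)=h$ gives a scalar second order equation for $u$ on the closed surface $\Sigma_N$, with odd right-hand side.

As in \eqref{scalar}, its principal coefficients form a positive definite matrix. The operator preserves odd functions. It is joined to $\Delta-1$ by a segment of elliptic operators with the same property, so it has index zero on odd functions. By Step 2 it is injective there, hence surjective. Thus $(\beta,h)$ lies in the range of $L$.

For general $(\beta,h)\in\mathcal Y$, smooth the data by the Hodge heat flow, which commutes with $d$ and with the symmetries. The smoothed data stay bounded in $\mathcal Y$ and converge uniformly. By Step 2 the corresponding solutions stay bounded in $\mathcal X$. A subsequence converges in $C^1$ to the required solution in $\mathcal X$.
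\end{proof}

\subsection{Proof of Theorem \ref{thm2}}

Write $\mathcal F(\mathbf u)=\mathcal F(0)+L\mathbf u+Q(\mathbf u)$ for $\mathbf u\in\mathcal X$. On the unit ball,
$$
\|Q(\mathbf u)-Q(\mathbf u')\|_{\mathcal Y}\le C\big(\|\mathbf u\|_{\mathcal X}+\|\mathbf u'\|_{\mathcal X}\big)\|\mathbf u-\mathbf u'\|_{\mathcal X},
$$
with $C$ independent of $N$. Since $\|\mathcal F(0)\|_{\mathcal Y}\to0$, Proposition \ref{inverse} shows that, for large $N$, the map
$$
\mathbf u\mapsto-L^{-1}\big(\mathcal F(0)+Q(\mathbf u)\big)
$$
is a contraction of the closed ball of radius $2C_0\|\mathcal F(0)\|_{\mathcal Y}$. Its fixed point gives an admissible map $f_N$ of class $C^{1,\gamma}$ with $\theta(f_N)=0$ and $\sigma(f_N)=0$.

We next check that $f_N$ is smooth. It solves the first order system $\theta=0$, $d\theta=0$, $\sigma=0$. For large $N$ it is $C^1$-close to $\tilde f$ in adapted charts, so the linearization of this system at $f_N$ has injective symbol. Indeed, the symbol of $L_1$ forces $u=0$, and then \eqref{symbol} forces $v=0$. Schauder estimates for difference quotients give $f_N\in C^{2,\gamma}$, and smoothness follows by iteration.

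Thus $f_N^{-1}df_N$ is symmetric. By Lemma \ref{dict}, the graph of $f_N$ is Lagrangian, and $f_N^{-1}$ is a generalized Killing spinor.

Finally we compute the degree. By \eqref{equiv}, the two components of $f_N$ are sections of the $N$-th and the $(2-N)$-th power of a line bundle of degree one over $\Sp^2$. After a small equivariant perturbation, their zero sets are unions of Hopf fibres with total algebraic multiplicities $N$ and $2-N$. These sets are the preimages of the circles $\{z_1=0\}$ and $\{z_2=0\}$, which link once. So the degree of $f_N$ is the linking number of the two sets. Any two distinct Hopf fibres link once, and therefore $\deg f_N=N(2-N)$.

These degrees are pairwise distinct, and they differ from those of the maps \eqref{known}. This completes the proof of Theorem \ref{thm2}.\qed

\end{document}
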